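\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title{Matroids from gain graphs via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh showed that a gain graph over a group $\Gamma$ with a Frobenius partition and kernel $\Gamma_1$ determines an elementary lift of the frame matroid of the quotient gain graph over $\Gamma/\Gamma_1$. We give a short proof of this theorem, for finite and infinite groups alike. Each edge is read as an equation over a set on which $\Gamma$ acts. The circuits that define the lift are those whose equations have a solution, and they form a linear class because every independent set has a solution. We also give a short proof of Walsh's partial converse.
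\end{abstract}

\section{Introduction}

A \emph{$\Gamma$-gain graph} $(G,\psi)$ is a graph whose oriented edges carry labels from a group $\Gamma$, with inverse labels on opposite orientations. Zaslavsky \cite{Zas91} attached two matroids to such a graph, the frame matroid $F(G,\psi)$ and the lift matroid. More recently, Bernstein \cite{Ber22} and Anderson, Su, and Zaslavsky \cite{ASZ24} built elementary lifts of frame matroids from gains in particular semidirect products, with a view to rigidity and to hyperplane arrangements, respectively. Walsh \cite{Wal26} found a common generalization of these constructions.

His hypothesis is the following. Let $\Gamma$ have identity $\ep$ and a normal subgroup $\Gamma_1$, and let $\cA$ be a possibly empty family of nontrivial subgroups of $\Gamma$. Then $\{\Gamma_1\}\cup\cA$ is a \emph{Frobenius partition} if
\begin{itemize}[leftmargin=1.5em]
\item it is a \emph{partition}: the sets $A-\{\ep\}$ with $A\in\cA$ are disjoint and have union $\Gamma-\Gamma_1$;
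\item each $A\in\cA$ is \emph{malnormal}: $\gamma^{-1}A\gamma\cap A=\{\ep\}$ whenever $\gamma\notin A$; and
\item $\cA$ is closed under conjugation.
\end{itemize}
The kernel and complements of a finite Frobenius group are an example. So are the translation subgroup and point stabilizers in the group of direct isometries of the plane. Write $\psi/\Gamma_1$ for $\psi$ reduced modulo $\Gamma_1$. The main result of \cite{Wal26} is the following.

\begin{theorem}[Walsh]\label{thm:main}
Let $\{\Gamma_1\}\cup\cA$ be a Frobenius partition of a group $\Gamma$. Then each $\Gamma$-gain graph $(G,\psi)$ canonically determines an elementary lift $M(\Gamma,\Gamma_1,\cA,G,\psi)$ of the frame matroid $F(G,\psi/\Gamma_1)$.
\end{theorem}

The lift is specified by an explicit family of circuits of $F(G,\psi/\Gamma_1)$ (Definition~\ref{def:class}), and what must be proved is that this family is a linear class \cite[Theorem 3.3]{Wal26}. Walsh's proof, the only one that we know in this generality, studies the graph formed by a modular pair of circuits. It bounds the cyclomatic number of this graph by three, divides into four cases according to the cycles in the union and the intersection of the pair, and then follows the gains through suitably chosen switchings.

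Our proof never looks at the shape of this graph. We let $\Gamma$ act on $\cA$ by conjugation, and we read an edge from $u$ to $v$ with gain $\gamma$ as the equation $s(u)=\gamma s(v)$. Walsh's circuits turn out to be those whose equations have a common solution, and two facts follow from counting fixed points:
\begin{itemize}[leftmargin=1.5em]
\item the equations of an independent set have a common solution;
\item if the equations of a circuit have a common solution, then each of them is implied by the others.
\end{itemize}
Deleting two suitable edges from a modular pair leaves an independent set. The first fact gives a solution for that set, and the second shows that it solves the two deleted equations as well. The only outside results that we need are Zaslavsky's description of the frame matroid and the Crapo--Brylawski description of elementary lifts, on which Walsh's definition itself rests.

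The language of edge equations is not new. Their solutions are the satisfied states of Rybnikov and Zaslavsky \cite[Section 5]{RZ05}, who note that satisfiability means balance when the action is free. Zaslavsky \cite{Zas09} counts satisfying states by fixed points of holonomy groups. The two facts above are modeled on the central sets of an affine hyperplane arrangement, or more generally of a semimatroid \cite{Ard07}. Walsh himself recalls the permutation description of Frobenius groups, and for plane isometries he expresses his condition through a common fixed point \cite[Sections 2.1 and 5.1]{Wal26}. Our contribution is to use satisfiability to prove the linear class property.

Walsh also proved that Frobenius partitions are forced on complete gain graphs. For finite $\Gamma$, let $(K_n^\Gamma,\psi_n^\Gamma)$ be the loopless gain graph on $[n]=\{1,\dots,n\}$ with exactly one edge of gain $\gamma$ from $i$ to $j$, for all $i<j$ and all $\gamma\in\Gamma$.

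\begin{theorem}[Walsh]\label{thm:converse}
Let $\Gamma_1$ be a normal subgroup of a finite group $\Gamma$, and let $n\ge4$. Suppose that $M$ is an elementary lift of $F(K_n^\Gamma,\psi_n^\Gamma/\Gamma_1)$, and that the cycles of $K_n^\Gamma$ that are circuits of $M$ are exactly the $\psi_n^\Gamma$-balanced ones. Then $M=M(\Gamma,\Gamma_1,\cA,K_n^\Gamma,\psi_n^\Gamma)$ for some Frobenius partition $\{\Gamma_1\}\cup\cA$ of $\Gamma$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and sets up the group action. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}. The remaining sections are not needed for that proof: Section~\ref{sec:properties} reads off the rank function and a matrix representation, and Section~\ref{sec:converse} gives a short proof of Theorem~\ref{thm:converse}. Matroid terminology follows \cite{Oxl11}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group theory}

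The three conditions on a Frobenius partition enter our proof only through the next lemma. All actions are on the left.

\begin{lemma}\label{lem:action}
If $\{\Gamma_1\}\cup\cA$ is a Frobenius partition of $\Gamma$, then $\Gamma$ acts on a nonempty set $\Omega$ in such a way that
\begin{enumerate}[label=$(\alph*)$]
\item the nontrivial point stabilizers are the members of $\cA$, and
\item each element of $\Gamma-\Gamma_1$ has exactly one fixed point, and each element of $\Gamma_1-\{\ep\}$ has none.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be the disjoint union of $\cA$, acted on by conjugation, and $\Gamma$, acted on by left multiplication. (The second part only ensures that $\Omega\neq\varnothing$.) Points of the second part have trivial stabilizer. The stabilizer of a point $A\in\cA$ is $A$, because $A$ is nontrivial and malnormal. This proves $(a)$. It also shows that the fixed points of an element $\gamma\ne\ep$ are the members of $\cA$ containing $\gamma$, which proves $(b)$.
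\end{proof}

\subsection{Gain graphs}

Graphs are finite and may have loops and parallel edges. We write $\psi(e,u,v)$ for the gain of an edge $e$ traversed from $u$ to $v$, so $\psi(e,v,u)=\psi(e,u,v)^{-1}$ when $u\ne v$. The gain $\psi(W)$ of a walk $W$ is the product of the gains along it, in order. The \emph{gain of a cycle} is the gain of a simple closed walk around it. It is defined up to conjugation and inversion, so it makes sense to ask whether it lies in a given normal subgroup. A cycle is \emph{$\psi$-balanced} if its gain is $\ep$.

\emph{Switching} by a function $\eta\colon V(G)\to\Gamma$ replaces $\psi$ with
\[
\psi^\eta(e,u,v)=\eta(u)^{-1}\psi(e,u,v)\eta(v),
\]
which conjugates the gain of each cycle. For a set $X$ of edges, $\psi(X)$ is the set of gains of their orientations, $V(X)$ is the set of their ends, and $G[X]$ is the graph $(V(X),X)$.

Suppose that $\Gamma$ acts on a set $\Omega$. A \emph{state} of a subgraph $J$ of $G$ is a function $s\colon V(J)\to\Omega$. It \emph{satisfies} an edge $e$ with ends $u$ and $v$ if
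\[
s(u)=\psi(e,u,v)\,s(v),
\]
a condition that does not depend on the order of the ends. It satisfies a set of edges if it satisfies each of them, and a set is \emph{satisfiable} if some state satisfies it. The following lemma is standard (compare \cite{RZ05,Zas09}).

\begin{lemma}\label{lem:states}
Let $J$ be a connected subgraph of $G$.
\begin{enumerate}[label=$(\alph*)$]
\item If $J$ is a tree, $v\in V(J)$, and $x\in\Omega$, then exactly one state $s$ of $J$ satisfies $E(J)$ and has $s(v)=x$.
\item Suppose that $J$ has exactly one cycle, and let $W$ be a simple closed walk around it that starts at $v$ along the edge $e$. A state $s$ satisfying $E(J)-e$ satisfies $e$ if and only if $\psi(W)$ fixes $s(v)$. Hence the states of $J$ satisfying $E(J)$ are in bijection with the fixed points of $\psi(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, work outward from $v$: each edge determines the value at one new vertex. For $(b)$, let $e$ lead from $v$ to $w$, and let $P$ be the rest of $W$. Since $s$ satisfies the edges of $P$, we have $s(w)=\psi(P)s(v)$. So the equation of $e$ reads $s(v)=\psi(e,v,w)\psi(P)s(v)=\psi(W)s(v)$. The last assertion follows by applying $(a)$ to the tree $J\setminus e$.
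\end{proof}

\subsection{Frame matroids and elementary lifts}

A \emph{theta graph} consists of three internally disjoint paths with the same two ends. A \emph{handcuff} consists of two cycles that share exactly one vertex, or of two vertex-disjoint cycles and a minimal path joining them. Each of these graphs is connected and has one more edge than it has vertices. We state Zaslavsky's description of the frame matroid directly for the quotient gain graph.

\begin{theorem}[\cite{Zas91}]\label{thm:frame}
A set $X$ is independent in $F(G,\psi/\Gamma_1)$ if and only if each component of $G[X]$ is a tree or has exactly one cycle, whose gain lies outside $\Gamma_1$. The circuits are the cycles with gain in $\Gamma_1$, together with the theta graphs and handcuffs that contain no such cycle.
\end{theorem}

A matroid $M$ is an \emph{elementary lift} of a matroid $N$ if $M=L\setminus e$ and $N=L/e$ for some matroid $L$ and element $e$. A family $\cC$ of circuits of $N$ is a \emph{linear class} if, for all $C_1,C_2\in\cC$ with $|C_1\cup C_2|=r_N(C_1\cup C_2)+2$, every circuit of $N$ inside $C_1\cup C_2$ belongs to $\cC$.

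\begin{theorem}[\cite{Bry86,Cra65}]\label{thm:lift}
Each linear class $\cC$ of circuits of $N$ determines an elementary lift $M$ of $N$, in which $r_M(X)=r_N(X)$ if all circuits of $N|X$ belong to $\cC$, and $r_M(X)=r_N(X)+1$ otherwise. All elementary lifts of $N$ arise from linear classes.
\end{theorem}

\section{The construction}\label{sec:construction}

Fix a Frobenius partition $\{\Gamma_1\}\cup\cA$ of $\Gamma$, an action of $\Gamma$ on $\Omega$ as in Lemma~\ref{lem:action}, and a $\Gamma$-gain graph $(G,\psi)$. Let $N=F(G,\psi/\Gamma_1)$. Here is Walsh's family of circuits.

\begin{definition}[{\cite[Definition 3.1]{Wal26}}]\label{def:class}
Let $\cC$ consist of the $\psi$-balanced cycles, together with those theta and handcuff circuits $C$ of $N$ for which $\psi^\eta(C)\subseteq A$ for some switching function $\eta$ and some $A\in\cA$.
\end{definition}

We first restate this definition in terms of states.

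\begin{lemma}\label{lem:translate}
A circuit $C$ of $N$ belongs to $\cC$ if and only if it is satisfiable.
\end{lemma}
\begin{proof}
If $C$ is a cycle, then its gain lies in $\Gamma_1$. By Lemmas~\ref{lem:states}$(b)$ and~\ref{lem:action}$(b)$, it is satisfiable exactly when this gain is $\ep$.

Let $C$ be a theta graph or handcuff. Since $G[C]$ is connected, a state of $G[C]$ satisfying $C$ takes its values in one orbit, so it has the form $v\mapsto\eta(v)x$ for some $\eta$ and some $x\in\Omega$. A state of this form satisfies an edge $e$ with ends $u$ and $v$ exactly when $\psi^\eta(e,u,v)$ fixes $x$. Thus $C$ is satisfiable if and only if some $\psi^\eta(C)$ lies in a point stabilizer. That stabilizer cannot be trivial, since $C$ contains a cycle with gain outside $\Gamma_1$. Now apply Lemma~\ref{lem:action}$(a)$.
\end{proof}

Next come the two facts from the introduction.

\begin{lemma}\label{lem:key}
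\leavevmode
\begin{enumerate}[label=$(\alph*)$]
\item Every independent set of $N$ is satisfiable.
\item If $C$ is a satisfiable circuit of $N$ and $e\in C$, then every state satisfying $C-e$ satisfies $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:states}$(b)$ and~\ref{lem:action}$(b)$,
\begin{quote}
$(*)$ a connected subgraph with exactly one cycle, whose gain lies outside $\Gamma_1$, has exactly one state satisfying all of its edges.
\end{quote}
Each component of an independent set is such a subgraph or a tree, so $(a)$ follows from $(*)$ and Lemma~\ref{lem:states}$(a)$.

We turn to $(b)$. If $C$ is a cycle, then its gain is $\ep$ by Lemma~\ref{lem:translate}, and Lemma~\ref{lem:states}$(b)$ applies. Otherwise the graph $(V(C),C-e)$ has as many edges as vertices. As $C-e$ is independent, no component has more edges than vertices, so every component is of the kind in $(*)$. Hence exactly one state of $G[C]$ satisfies $C-e$. Some state satisfies all of $C$, so it is this one.
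\end{proof}

\begin{theorem}\label{thm:linear}
The family $\cC$ is a linear class of circuits of $N$.
\end{theorem}
\begin{proof}
Let $C_1,C_2\in\cC$, and suppose that $U=C_1\cup C_2$ has $|U|=r_N(U)+2$. Then $C_1\ne C_2$, so we can choose $e_1\in C_1-C_2$ and $e_2\in C_2-C_1$. The set $I=U-\{e_1,e_2\}$ contains $C_1-e_1$ and $C_2-e_2$, so it spans $U$. It has $r_N(U)$ elements, so it is independent. By Lemma~\ref{lem:key}$(a)$, some state $s$ satisfies $I$. By Lemmas~\ref{lem:translate} and~\ref{lem:key}$(b)$, the state $s$ satisfies $e_1$ and $e_2$. Thus $s$ satisfies every circuit inside $U$, and these circuits belong to $\cC$ by Lemma~\ref{lem:translate}.
\end{proof}

The matroid $M(\Gamma,\Gamma_1,\cA,G,\psi)$ is by definition the elementary lift of $N$ that Theorem~\ref{thm:lift} assigns to $\cC$ \cite[Definition 3.4]{Wal26}. This completes the proof of Theorem~\ref{thm:main}.

\section{Properties}\label{sec:properties}

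Keep the notation of Section~\ref{sec:construction}, and let $M=M(\Gamma,\Gamma_1,\cA,G,\psi)$. The rank function of $M$ can be stated without reference to circuits.

\begin{proposition}\label{prop:rank}
For $X\subseteq E(G)$, we have $r_M(X)=r_N(X)$ if $X$ is satisfiable, and $r_M(X)=r_N(X)+1$ otherwise.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:lift} and Lemma~\ref{lem:translate}, it suffices to show that $X$ is satisfiable when all circuits of $N|X$ are. Take a state satisfying a basis $I$ of $N|X$. For each $e\in X-I$, Lemma~\ref{lem:key}$(b)$, applied to the circuit in $I\cup e$, shows that this state satisfies $e$.
\end{proof}

Any action with the properties in Lemma~\ref{lem:action} may be used here. For affine groups this gives a quick proof of Walsh's representation theorem \cite[Theorem 5.6]{Wal26}.

\begin{example}
Let $\Gamma$ be the group of maps $x\mapsto a+bx$, with $b\ne0$, of a field $\bF$. Let $\Gamma_1$ be the group of translations, let $\cA$ be the family of nontrivial point stabilizers, and take $\Omega=\bF$. Orient $G$. An edge from $u$ to $v$ with gain $x\mapsto a+bx$ gives the linear equation
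\[
s(u)-b\,s(v)=a.
\]
Let $B$ be the matrix whose columns are the coefficient vectors of these equations; it represents $N$ by \cite[Theorem 2.1]{Zas03}. Append the constants $a$ as one more row. This raises the rank of a set of columns by one if their equations are inconsistent, and leaves it unchanged otherwise. By Proposition~\ref{prop:rank}, the enlarged matrix represents $M$.
\end{example}

\section{A partial converse}\label{sec:converse}

We now prove Theorem~\ref{thm:converse}. Like Walsh \cite[Section 6]{Wal26}, we obtain subgroups from balanced triangles and test malnormality on a handcuff with four vertices. He first proves, by rerouting paths and by induction on vertex degrees, that the linear class is invariant under switching. We replace that step with the observation \eqref{eq:agree} below.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $(G,\psi)$ for $(K_n^\Gamma,\psi_n^\Gamma)$ and $N$ for $F(G,\psi/\Gamma_1)$. For $i\ne j$, let $\gamma_{ij}$ be the edge with gain $\gamma$ from $i$ to $j$. By Theorem~\ref{thm:lift}, the matroid $M$ comes from a linear class $\cD$, which consists of the common circuits of $M$ and $N$.

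Call a set $X$ \emph{tight} if $r_M(X)=r_N(X)$. Equivalently, all circuits of $N|X$ are in $\cD$, or $M|X=N|X$. The word \emph{flat} will refer to $M$. If $I$ is independent in $N$, then $H=\cl_M(I)$ is a tight flat, because $r_M(H)=|I|\le r_N(H)\le r_M(H)$. Also, if $H$ is any tight flat containing a set $X$, then $H\cap\cl_N(X)=\cl_M(X)$, because $M|H=N|H$. Therefore
\begin{equation}\label{eq:agree}
\text{two tight flats containing $X$ contain the same elements of $\cl_N(X)$.}
\end{equation}

For $\eta\colon[n]\to\Gamma$ and a subgroup $A$ of $\Gamma$, let $H(\eta,A)$ be the set of edges whose $\psi^\eta$-gains lie in $A$. We denote a constant function $\eta$ by its value. Let $\cA_\eta$ be the family of nontrivial subgroups $A$ for which $H(\eta,A)$ is a tight flat.

\begin{claim}\label{claim:partition}
For every $\eta$, the family $\{\Gamma_1\}\cup\cA_\eta$ is a partition of $\Gamma$.
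\end{claim}
\begin{proof}
The gain graph $(G,\psi^\eta)$ is again complete, with the same balanced cycles and the same $N$. So we may assume that $\eta=\ep$. If some $A\in\cA_\ep$ contained an element $\alpha\in\Gamma_1-\{\ep\}$, then $\{\ep_{12},\alpha_{12}\}$ would be a tight circuit of $N$. It would then be a circuit of $M$, although it is not $\psi$-balanced. So each member of $\cA_\ep$ meets $\Gamma_1$ trivially.

Now let $\alpha\in\Gamma-\Gamma_1$. Let $I$ consist of $\alpha_{12}$ and a spanning tree whose gains are all $\ep$. This is a basis of $N$, so by \eqref{eq:agree} the only tight flat containing $I$ is $H=\cl_M(I)$. Hence at most one member of $\cA_\ep$ contains $\alpha$, and it remains to show that $H=H(\ep,A)$ for some subgroup $A$.

Put $A_{ij}=\{\gamma:\gamma_{ij}\in H\}$. Balanced cycles are circuits of $M$, so $\ep\in A_{ij}$ and $A_{ij}A_{jk}\subseteq A_{ik}$ for all distinct $i,j,k$. Thus $A_{ij}\subseteq A_{ik}$ and $A_{jk}\subseteq A_{ik}$, and by symmetry both inclusions are equalities. It follows that all the $A_{ij}$ equal a single set $A$. This set is closed under products, and it is closed under inverses because $A_{21}=A_{12}^{-1}$.
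\end{proof}

\begin{claim}
The family $\cA=\cA_\eta$ does not depend on $\eta$, and it is closed under conjugation.
\end{claim}
\begin{proof}
Suppose that $\eta$ and $\eta'$ agree at two vertices $i$ and $j$, so that $\psi^\eta=\psi^{\eta'}$ on the edges joining them. Let $A\in\cA_\eta$ and $\alpha\in A-\{\ep\}$. By Claim~\ref{claim:partition}, we have $\alpha\notin\Gamma_1$, and some $A'\in\cA_{\eta'}$ contains $\alpha$. Both $H(\eta,A)$ and $H(\eta',A')$ contain the two edges from $i$ to $j$ with $\psi^\eta$-gains $\ep$ and $\alpha$. In $N$ these two edges span all edges joining $i$ and $j$, so \eqref{eq:agree} gives $A=A'$. By symmetry, $\cA_\eta=\cA_{\eta'}$. Changing one value of $\eta$ at a time proves the first assertion. The second follows from the identity $H(\gamma,\gamma^{-1}A\gamma)=H(\ep,A)$.
\end{proof}

\begin{claim}
Each $A\in\cA$ is malnormal.
\end{claim}
\begin{proof}
Suppose that $\alpha\in A-\{\ep\}$ and $\gamma^{-1}\alpha\gamma\in A$. Let $\eta$ equal $\ep$ at the vertices $1$ and $2$, and $\gamma$ elsewhere. The tight flats $H(\ep,A)$ and $H(\eta,A)$ both contain $X=\{\ep_{12},\alpha_{12},\ep_{34},\alpha_{34}\}$. Since $X\cup\ep_{23}$ is a handcuff circuit of $N$ and $\ep_{23}\in H(\ep,A)$, it follows from \eqref{eq:agree} that $\ep_{23}\in H(\eta,A)$. The $\psi^\eta$-gain of this edge from $2$ to $3$ is $\gamma$, so $\gamma\in A$.
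\end{proof}

So $\{\Gamma_1\}\cup\cA$ is a Frobenius partition. Let $\cC$ be its family of circuits from Definition~\ref{def:class}; we must show that $\cC=\cD$. By hypothesis the two families contain the same cycles, so let $C$ be a theta or handcuff circuit of $N$. If $C\in\cC$, then $C$ lies in a tight set $H(\eta,A)$, so $C\in\cD$.

Conversely, let $C\in\cD$. Choose a rooted spanning tree $T$ of $G[C]$ and an edge $e\in C-T$. For $v\in V(C)$, let $\eta(v)$ be the gain of the path in $T$ from $v$ to the root, and define $\eta$ arbitrarily elsewhere. Then $\psi^\eta(T)=\{\ep\}$. The cycle in $T\cup e$ has gain outside $\Gamma_1$, so the $\psi^\eta$-gain of $e$ lies in some $A\in\cA$. The flat $H(\eta,A)$ contains $T\cup e$, which is all but one element of the circuit $C$ of $M$. It therefore contains $C$, and $C\in\cC$.
\end{proof}

\section{Future work}

Walsh asks which groups admit analogous lifts that raise the rank by $t\ge2$ \cite[Problem 7.2]{Wal26}. Proposition~\ref{prop:rank} records only whether a system of edge equations is consistent. A lift of higher rank would call for a submodular measure of how far such a system is from being consistent. For maps $x\mapsto a+bx$ of $\bF^t$, linear algebra supplies one, namely the increase in rank when $t$ rows of constants are appended. It would be interesting to know which other actions have such a measure.

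\begin{thebibliography}{99}

\bibitem{ASZ24}
L.~Anderson, T.~Su, and T.~Zaslavsky.
Matroids of gain signed graphs.
\emph{Discrete Comput. Geom.}, 72, 2024. arXiv:2206.00237.

\bibitem{Ard07}
F.~Ardila.
Semimatroids and their Tutte polynomials.
\emph{Rev. Colombiana Mat.}, 41:39--66, 2007.

\bibitem{Ber22}
D.~I. Bernstein.
Generic symmetry-forced infinitesimal rigidity: translations and rotations.
\emph{SIAM J. Appl. Algebra Geom.}, 6, 2022. arXiv:2003.10529.

\bibitem{Bry86}
T.~Brylawski.
Constructions.
In N.~White, editor, \emph{Theory of Matroids}, pages 127--223. Cambridge University Press, 1986.

\bibitem{Cra65}
H.~H. Crapo.
Single-element extensions of matroids.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:55--65, 1965.

\bibitem{Oxl11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{RZ05}
K.~Rybnikov and T.~Zaslavsky.
Criteria for balance in abelian gain graphs, with applications to piecewise-linear geometry.
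\emph{Discrete Comput. Geom.}, 34:251--268, 2005. arXiv:math/0210052.

\bibitem{Wal26}
Z.~Walsh.
Matroids from gain graphs over quotient groups.
arXiv:2602.23066, 2026.

\bibitem{Zas91}
T.~Zaslavsky.
Biased graphs. II. The three matroids.
\emph{J. Combin. Theory Ser. B}, 51:46--72, 1991.

\bibitem{Zas03}
T.~Zaslavsky.
Biased graphs. IV. Geometrical realizations.
\emph{J. Combin. Theory Ser. B}, 89:231--297, 2003.

\bibitem{Zas09}
T.~Zaslavsky.
Totally frustrated states in the chromatic theory of gain graphs.
\emph{European J. Combin.}, 30:133--156, 2009. arXiv:math/0609048.

\end{thebibliography}

\end{document}
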